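# Adaptive confidence sets for all Wasserstein distances and all Besov classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deo and Randrianarisoa determined, up to logarithmic factors, when honest adaptive confidence sets exist for $W_2$ over $B^s_{2q}$-balls of densities on the torus. We solve this problem for every $W_p$, $1\le p\le\infty$, and every scale $B^s_{\pi q}$, $1\le\pi\le\infty$. We also find the optimal exponent of the diameter when adaptation fails. The logarithmic factors are removed in the whole range of their theorem, endpoint included, and in much of the new range. In general the answer is not given by the usual point-against-mixture testing bound. In particular, it can be possible to adapt to a much smoother class and impossible to adapt to a slightly smoother one.

## 1. Setting and previous results

We observe $n$ i.i.d. points with density $f$ on $\mathbb T^d$. Fix a periodised tensor Daubechies basis $\{1\}\cup\{\psi_{j\lambda}:j\ge0,\lambda\in\Lambda_j\}$ of regularity at least 2. Put $N_j=2^{jd}$, so that $|\Lambda_j|=(2^d-1)N_j$. Write $\operatorname{avg}$ for the average over $\lambda\in\Lambda_j$, and set
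$$\theta_{j\lambda}(f)=N_j^{1/2}\langle f,\psi_{j\lambda}\rangle,\qquad |h|_u=(\operatorname{avg}|h_\lambda|^u)^{1/u}.$$
The wavelet Besov norm is
$$\|f\|_{B^s_{\pi q}}=\Big|\int f\Big|+(2^d-1)^{1/\pi}\big\|(2^{js}|\theta_j(f)|_\pi)_{j\ge0}\big\|_{\ell^q}.$$

Fix $p,\pi,q\in[1,\infty]$, $B>1$ and $0<m<1<M$. Let $\mathcal F(s)$ be the set of densities with $m\le f\le M$ and $\|f\|_{B^s_{\pi q}}\le B$. Let $r_n^*(s)$ be its minimax $W_p$-estimation rate in probability, and write $|C|$ for the $W_p$-diameter of a set of densities. Constants may depend on all fixed parameters, but not on $n$, $j$ or $f$.

Let $0\le r<s$. Following [DR], a confidence set $C_n$ is **near-optimal** if, for some $K$ and all large $n$,
$$\inf_{f\in\mathcal F(r)}P_f(f\in C_n)\ge1-\alpha,\tag{1}$$
$$\sup_{f\in\mathcal F(s')}P_f\big(|C_n|>Kr_n^*(s')(\log n)^K\big)\le\alpha'\qquad\text{for }s'\in\{r,s\}.$$
It is **exact** if this holds without the logarithm. Adaptation is *possible* if near-optimal sets exist for all $\alpha,\alpha'\in(0,1)$. Every impossibility statement below holds whenever $2\alpha+\alpha'<1$.

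**Previous results.** Deo and Randrianarisoa [DR, Theorem 1] treat $\pi=p=2$. They prove that adaptation is possible if and only if
$$(d-4)s\le(2d-4)r+d.\tag{2}$$
Their construction also covers $p<2$. They leave open both the case $p>2$ and the removal of the logarithms. To my knowledge, theirs is still the best result for Wasserstein loss.

For $L^2$ loss the theory is developed in [RV, BN], with recent variants in [AL, KR]. Carpentier [C] treats $L^p$ loss in one-dimensional white noise, for $2\le\pi=p<\infty$ and $r\ge1/2$. Estimation rates for Wasserstein and negative Besov losses are in [NB, USP, D]. Wasserstein testing without smoothness assumptions is studied in [LKP].

## 2. New results

A triple $(t,a,y)$ describes a perturbation at resolution $2^j=n^t$ in which a fraction $n^{-y}$ of the coefficients $\theta_{j\lambda}$ have size $n^{-a}$. Define its **cost** to be $t+a+y/p$. The noise in each coefficient has size $n^{-v}$, where
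$$v=v(t)=(1-dt)/2.$$
Consider the constraints
$$0\le y\le dt,\qquad a\ge v_+,\qquad a+y/\pi\ge rt,\tag{P}$$
and, for even $u$, the three conditions
$$\begin{aligned}
&(\mathrm D_u)&&y\ge u(st-a),\\
&(\mathrm S_u)&&u>\pi\ \text{ and }\ y+u(a-v_+)\ge\pi(st-v_+),\\
&(\mathrm N_u)&&y+u(a-v)\ge dt/2.
\end{aligned}$$
They say that the $u$-th moment of the perturbation can be hidden by a dense element of $\mathcal F(s)$, by a sparse element of $\mathcal F(s)$, or by the noise, respectively.

Let $\bar p=2\lceil p/2\rceil$, with $\bar p=2$ if $p=\infty$. Let $\mathcal P$ be the set of triples that satisfy (P) and, for each $u\in\{2,4,\dots,\bar p\}$, at least one of the three conditions. Define
$$\gamma(r,s)=\min_{\mathcal P}\,(t+a+y/p),\qquad \gamma^*(s)=\gamma(s,s).$$
The set $\mathcal P$ is a finite union of polyhedra. So $\gamma$ is the least value of finitely many linear programmes in three variables.

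**Theorem 1 (complete classification).** Let $d\ge1$, $p,\pi,q\in[1,\infty]$ and $r\ge0$.

(a) For each $\alpha\in(0,1)$ there is a confidence set $C_n$, not depending on $s$, with the following property. For every $s\ge r$ there is a $K$ such that, for all large $n$,
$$\inf_{f\in\mathcal F(s)}P_f\big(f\in C_n,\ |C_n|\le Kn^{-\gamma(r,s)}\log^3n\big)\ge1-\alpha.$$

(b) Let $2\alpha+\alpha'<1$. If a confidence set satisfies (1) and $\sup_{\mathcal F(s)}P_f(|C_n|>R_n)\le\alpha'$ for all large $n$, then $R_n\ge n^{-\gamma(r,s)-o(1)}$.

(c) We have $n^{-\gamma^*(s)}\lesssim r_n^*(s)\lesssim n^{-\gamma^*(s)}\log^3n$. Consequently, **adaptation is possible if and only if $\gamma(r,s)=\gamma^*(s)$.**

For $d\le2$ we have $\gamma=\gamma^*=1/2$. For $d\ge3$,
$$\gamma^*(s)=\begin{cases}\dfrac{s+1}{2s+d}&\text{if }\pi\ge p\text{ or }\pi(2s+d)\ge p(d-2),\\[2mm]
\dfrac{1+s\pi/p}{d}&\text{otherwise, if }s\le d/\pi,\\[2mm]
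\dfrac12-\dfrac{d/2-1-d/p}{2s+d-2d/\pi}&\text{otherwise, if }s>d/\pi.\end{cases}\tag{3}$$

**Theorem 2 (closed forms and exact rates).** Let $0\le r<s$. All exactness claims hold for the set of Theorem 1(a).

(i) If $d\le2$, adaptation is always possible. It is exact for $d=1$, with $r_n^*\asymp n^{-1/2}$. It is exact for $d=2$ and $p<\infty$, with $r_n^*\asymp\sqrt{\log n/n}$.

In the remaining parts, $d\ge3$.

(ii) Let $p\le\min(\pi,2)$. Adaptation is possible if and only if (2) holds and $\pi(2s+d)\ge2(d-2)$. It is then exact if the last inequality is strict, as it always is for $\pi\ge2$.

(iii) Let $2\le\pi\le p<\infty$ and $r\ge d/(2\pi)$. The condition
$$(2s+d)(d-2-d/p)\le(d-2)(2r+d-d/\pi)\tag{4}$$
is necessary for adaptation. It is sufficient for exact adaptation if $\pi$ is an even integer, or more generally if $2\lfloor\pi/2\rfloor(2s+d)>p(d-2)$.

(iv) Let $\pi=2\le p<\infty$ and $r<d/4$. Adaptation is possible if and only if
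$$\gamma^*(s)\le\min\Big\{\frac1d+\frac1{2p},\ \frac{2p+4r}{p(4r+d)}\Big\}.$$

(v) Let $\pi=\infty>p$, which includes Hölder classes. Put
$$\Gamma_\infty=\frac{r+1+d/(2p)}{2r+d},\qquad\Gamma_k=\frac{(k+1)\big(r+1+2k(s-r)/p\big)}{k(2s+d)+2r+d/2}.$$
Let $\Gamma$ be the minimum of $\Gamma_\infty$ and of the $\Gamma_k$ over integers $0\le k<p/2$ with $4k(s-r)\le d$. Adaptation is possible if and only if $\frac{s+1}{2s+d}\le\Gamma$. It is exact if this inequality is strict.

(vi) Let $p=\infty$. Adaptation is possible if and only if $s\le d/\pi$, in which case both estimation exponents equal $1/d$.

**Comparison with [DR].** Parts (i) and (ii) remove every logarithm from their Theorem 1. Parts (iii), (iv) and (vi) settle $p>2$ for their classes. For example, when $\pi=2$ and $d=3$, adaptation to every $s$ is possible exactly when $p\le3$. Outside the cases called exact, I do not claim optimal logarithmic factors.

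Two effects appear that are absent when $\pi=2$.

* For $\pi=p=1$, $d=10$ and $r=1$, adaptation is possible exactly when $3\le s\le13/3$. One can adapt to $s=4$ but not to $s=2$.
* Take $\pi=\infty$, $d=8$, $p=6$, $r=0$ and $s=1$. The point-against-mixture exponents $\Gamma_0=1/4$ and $\Gamma_\infty=5/24$ both exceed $\gamma^*(1)=1/5$. Yet adaptation fails, because $\Gamma_1=4/21<1/5$.

**Methods.** The construction uses sample splitting and risk estimation, as in [RV, DR], but applies them separately to each resolution level and each even moment. Estimating even moments and proving lower bounds by moment matching are ideas from [LNS]. They also appear in [C] and in tolerant testing [CJKL, KMWB].

## 3. Preliminaries

### 3.1 Wasserstein distances and wavelets

We use three standard facts.

* **(F1)** If $f,g\ge m$ are densities and $f-g=\operatorname{div}V$, then $W_p(f,g)\le\|V\|_p/m$. This is the Benamou–Brenier bound along the segment from $f$ to $g$, with $p=1,\infty$ obtained as limits. See [S, Chapter 5] and [P].
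* **(F2)** If $h$ is bounded with mean zero and $2\le u<\infty$, then $\|\nabla\Delta^{-1}h\|_u^2\lesssim\sum_j4^{-j}|\theta_j(h)|_u^2$. For $u=2$ the two sides are comparable. This is the wavelet characterisation of Sobolev spaces [M] combined with Minkowski's inequality.
* **(F3)** The Calderón–Zygmund operator $\nabla\Delta^{-1}\operatorname{div}$ is bounded from $L^1$ to $L^{1,\infty}$.

Put $\varphi_{j\lambda}=N_j^{-1/2}\psi_{j\lambda}$. These functions are uniformly bounded and $C2^j$-Lipschitz. They vanish outside cubes $S_{j\lambda}$ of volume $O(1/N_j)$, which have bounded overlap for each $j$. In particular, $|\theta_j(f)|_\infty\le M_1$ for a constant $M_1$ and all $0\le f\le M$.

The next lemma is the comparison inequality of [NB]. We give a proof that includes $p=\infty$.

**Lemma 3.** For densities $m\le f,g\le M$ and $h_j=\theta_j(f-g)$,
$$\sup_j2^{-j}|h_j|_p\lesssim W_p(f,g)\lesssim\sum_j2^{-j}|h_j|_p.$$

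*Proof.* Each tensor wavelet has a factor with a compactly supported primitive. Hence $\varphi_{j\lambda}=\operatorname{div}V_{j\lambda}$ with $|V_{j\lambda}|\lesssim2^{-j}1_{S_{j\lambda}}$. Applying (F1) to $V=\sum h_{j\lambda}V_{j\lambda}$ gives the upper bound.

For the lower bound, take an optimal coupling $(X,Y)$ and put $D=\operatorname{dist}(X,Y)$. Let $G_\lambda$ be the event that $X$ or $Y$ lies in $S_{j\lambda}$. Then $P(G_\lambda)\lesssim1/N_j$ and
$$|h_{j\lambda}|=N_j\big|E[\varphi_{j\lambda}(X)-\varphi_{j\lambda}(Y)]\big|\lesssim2^jN_jE[D1_{G_\lambda}].$$
This settles $p=\infty$. For $p<\infty$, Hölder's inequality gives $|h_{j\lambda}|^p\lesssim2^{jp}N_jE[D^p1_{G_\lambda}]$. Average over $\lambda$ and use bounded overlap. ∎

### 3.2 The linear programmes

Write
$$t_s=\frac1{2s+d},\qquad j_s=t_s\log_2n,\qquad\varepsilon_n(s)=n^{-(s+1)/(2s+d)}.$$

Under (P), condition $(\mathrm D_u)$ persists when $u$ decreases, and $(\mathrm D_0)$ always holds. Conditions $(\mathrm S_u)$ and $(\mathrm N_u)$ persist when $u$ increases. Therefore a triple satisfying (P) belongs to $\mathcal P$ exactly when one of the following holds:

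* it satisfies $(\mathrm D_{\bar p})$;
* it is of **type $k$** for some integer $0\le k<\bar p/2$, meaning that it satisfies $(\mathrm D_{2k})$ and one of $(\mathrm S_{2k+2})$, $(\mathrm N_{2k+2})$.

The **dense points** $(t,\max(v,st),0)$ belong to $\mathcal P$ and satisfy every $(\mathrm D_u)$. For $d\ge3$ their least cost is $(s+1)t_s<1/2$, attained only at $t=t_s$.

If $p<\infty$, a point satisfying $(\mathrm D_{\bar p})$ costs at least as much as the dense point with the same $t$. If $p=\infty$, raising $y$ to $dt$ turns any point satisfying (P) into a point of type 0 with the same cost. Thus $\gamma$ is always attained at a dense point or at a point of some type $k$.

For $d\le2$, every cost is at least $t+v_+\ge1/2$, with equality at the dense point with $t=0$. So $\gamma=1/2$.

**Lemma 4.** If $r=s$, then $\mathcal P$ is defined by (P) alone, and (3) holds for $d\ge3$. If also $d\ge3$ and either $\pi\ge p$ or $\pi(2s+d)>p(d-2)$, then every minimiser has $t=t_s$.

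*Proof.* When $r=s$, (P) implies $(\mathrm D_u)$ for $u\le\pi$ and $(\mathrm S_u)$ for $u>\pi$.

If $\pi\ge p$, then $a+y/p\ge\max(v,st)$, so dense points are optimal.

If $\pi<p$, the least cost at a given $t$ is
$$t+\max\Big\{v,\ \tfrac\pi p\,st+\big(1-\tfrac\pi p\big)v_+,\ \big(s-\tfrac d\pi+\tfrac dp\big)t\Big\}.$$
Indeed, (P) makes each entry of the maximum a lower bound for $a+y/p$. Equality holds at $a=\max\{v_+,(s-d/\pi)t\}$, $y=\pi(st-a)_+$.

This convex function has slope $1-d/2<0$ up to $t_s$. It then has slope $1-d/2+\pi(2s+d)/(2p)$, up to $t=1/d$ if $s\le d/\pi$ and up to $t=1/(2s+d-2d/\pi)$ otherwise. After that its slope is positive. Evaluating at the breakpoints gives (3) and the uniqueness claim. ∎

## 4. The confidence set

We use two independent samples of size $n$, which changes only constants. Put
$$J=\lfloor\log_2n\rfloor,\quad\sigma_j=\sqrt{N_j/n},\quad H_j=\min(\sigma_j,1),\quad\tau_{ju}=\sigma_jN_j^{-1/(2u)},\quad Z_{j\lambda}=N_j\varphi_{j\lambda}.$$
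Define level weights by
$$w_j=1+|j-j_*|,\qquad j_*=t_*\log_2n,\qquad t_*=\frac1{2r+d-d/\pi_*},\qquad\pi_*=\max\{2,\min(\pi,p)\}.$$
If $p=\infty$, let $U=2$. Otherwise fix an even integer $U>p$. When $\pi(2r+d)>p(d-2)$, take $U$ so large that
$$(1-p/U)\,\pi(2r+d)>p(d-2).\tag{5}$$
Let $L\ge1$ be a large constant.

**First sample.** Let $\hat\theta_{j\lambda}$ be the empirical mean of $Z_{j\lambda}$. For $N_j\le n$ define
$$E_j=\big\{\vartheta:\ |\vartheta|_\infty\le M_1,\ \operatorname{avg}\exp(|\vartheta_\lambda-\hat\theta_{j\lambda}|/\sigma_j)\le L\big\}.$$
For $N_j>n$, keep only the constraint $|\vartheta|_\infty\le M_1$. Let $\tilde\theta_j$ minimise $|\cdot|_\pi$ over the compact convex set $E_j$. Break ties by least Euclidean norm, and set $\tilde\theta_j=0$ if $E_j$ is empty.

**Second sample.** For $u=2,4,\dots,U$, put
$$T_{ju}=\binom nu^{-1}\sum_{|I|=u}\operatorname{avg}\prod_{i\in I}\big(Z_{j\lambda}(X_i')-\tilde\theta_{j\lambda}\big),\qquad R_{ju}^u=2\big(T_{ju}+(2Lw_j\tau_{ju})^u\big)_+.$$
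The confidence set is
$$C_n=\big\{g\in\mathcal F(r):\ \theta_j(g)\in E_j\text{ and }|\theta_j(g)-\tilde\theta_j|_u\le R_{ju}\text{ for all }j\le J,\ u=2,4,\dots,U\big\}.$$

**Lemma 5.** Let $z_j=\theta_j(f)-\tilde\theta_j$. If $L$ is large enough and $n\ge U$, then for every $f\in\mathcal F(r)$ the following event $\Omega$ has probability at least $1-\alpha$: for all $j\le J$ and $u=2,4,\dots,U$,
$$\theta_j(f)\in E_j,\qquad|z_j|_u^u\le R_{ju}^u\le3|z_j|_u^u+4(2Lw_j\tau_{ju})^u.$$
In particular, $f\in C_n$ on $\Omega$.

*Proof.* We mostly suppress the index $j$.

Suppose $N\le n$, and set $\xi_\lambda=(\hat\theta_\lambda-\theta_\lambda)/\sigma$. This is a sum of independent centred variables bounded by $CN/(n\sigma)=C\sigma\le C$, with total variance at most $M$. Hence $Ee^{2|\xi_\lambda|}\le C$.

Let $F=\operatorname{avg}e^{|\xi_\lambda|}$. Define $F'$ in the same way from $\xi'_\lambda=\xi_\lambda-Z_\lambda(X_1)/(n\sigma)$, which is independent of $X_1$. Then
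$$|F-F'|\lesssim\frac\sigma N\sum_{\lambda:\,X_1\in S_{j\lambda}}e^{|\xi'_\lambda|}.$$
The sum has boundedly many terms, so $E(F-F')^2\lesssim\sigma^2/N^2$. The Efron–Stein inequality gives $\operatorname{Var}F\lesssim n\sigma^2/N^2=1/N$. For large $L$ it follows that $P(\theta_j(f)\notin E_j)\le C/(L^2N_j)$.

Now condition on the first sample, and allow any $N$. We have $ET_{ju}=|z|_u^u$. By orthonormality, the covariance matrix $\Sigma$ of $(Z_\lambda(X))_\lambda$ has operator norm at most $MN$. Its entrywise $l$-th power is a principal submatrix of $\Sigma^{\otimes l}$, so has norm at most $(MN)^l$. Hoeffding's decomposition gives
$$\begin{aligned}
\operatorname{Var}T_{ju}&=\sum_{l=1}^u\binom ul^2\binom nl^{-1}|\Lambda_j|^{-2}\sum_{\lambda,\lambda'}z_\lambda^{u-l}z_{\lambda'}^{u-l}(\Sigma_{\lambda\lambda'})^l\\
&\lesssim N^{-1}\sum_{l=1}^u\sigma^{2l}\operatorname{avg}z_\lambda^{2(u-l)}
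\ \lesssim\ N^{-1}\big(\sigma^{2u}+\sigma^2\operatorname{avg}z_\lambda^{2u-2}\big).
\end{aligned}$$
Moreover $\operatorname{avg}z_\lambda^{2u-2}\le|z|_\infty^{u-2}|z|_u^u\lesssim N^{1-2/u}|z|_u^{2u-2}$. So the standard deviation of $T_{ju}$ is $O(\tau^u+\tau|z|_u^{u-1})$, where $\tau=\tau_{ju}$.

By Chebyshev's inequality, outside an event of probability $C/(Lw_j)^2$,
$$\big|T_{ju}-|z|_u^u\big|\le Lw_j(\tau^u+\tau|z|_u^{u-1})\le\tfrac12|z|_u^u+(2Lw_j\tau)^u.$$
For the last step, consider separately whether $|z|_u\ge2Lw_j\tau$ or not. This gives both bounds on $R_{ju}$. Since $\sum N_j^{-1}$ and $\sum w_j^{-2}$ are bounded, the total failure probability is at most $C/L^2$. ∎

### 4.1 Bounds at each level

Work on $\Omega$, with $f\in\mathcal F(s)$ and $g\in C_n$. Put
$$h_j=\theta_j(g-f),\qquad b_j=2^{-js},\qquad\ell_j=1+|j-j_s|.$$
Levels $j>J$ contribute $O(1/n)$ in Lemma 3, which is negligible. So let $j\le J$.

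Both $h_j$ and $z_j$ are differences of two elements of $E_j$. By Cauchy–Schwarz if $N_j\le n$, and by boundedness otherwise,
$$\operatorname{avg}e^{|h_{j\lambda}|/(2H_j)}\le C,\qquad\operatorname{avg}e^{|z_{j\lambda}|/(2H_j)}\le C.\tag{6}$$
Using (6) and $f,g\in\mathcal F(r)$, we get
$$|h_j|_u\lesssim H_j\quad(u<\infty\text{ fixed}),\qquad|h_j|_\infty\lesssim(1+j)H_j,\qquad|h_j|_\pi\lesssim2^{-jr}.\tag{7}$$

For $j\ge j_s$ we have $b_j\le H_j$ and $\log(H_j/b_j)\lesssim\ell_j$. We claim that, for such $j$ and even $u\le U$,
$$|h_j|_u\lesssim b_j+1_{u>\pi}\,\ell_j\,b_j^{\pi/u}H_j^{1-\pi/u}+w_j\tau_{ju}.\tag{8}$$

By Lemma 5, $|h_j|_u\le2R_{ju}\lesssim|z_j|_u+w_j\tau_{ju}$. Minimality of $\tilde\theta_j$ gives $|z_j|_\pi\le2|\theta_j(f)|_\pi\lesssim b_j$, which settles $u\le\pi$. For $u>\pi$, split the coordinates at height $xH_j$ and use (6):
$$|z_j|_u^u\lesssim(xH_j)^{u-\pi}b_j^\pi+H_j^ue^{-x/4}.$$
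Taking $x=1+4\pi\log(H_j/b_j)\lesssim\ell_j$ proves (8).

For $j\ge j_s$ we also have
$$w_j\tau_{ju}\lesssim b_j+\ell_j\tau_{ju}.\tag{9}$$
To see this, note that $w_j\lesssim\log n$ and $\tau_{ju}/b_j=2^{(j-j_s)(s+d/2)-jd/(2u)}$. If $(j-j_s)(s+d/2)\le jd/(4u)$, this ratio is at most a fixed negative power of $n$. Otherwise $\ell_j\gtrsim j\ge j_s\gtrsim w_j$.

**Lemma 6.** Let $\Phi(t)$ be the least cost of a point of $\mathcal P$ with first coordinate $t$, and let $t=j/\log_2n$. Then
$$2^{-j}|h_j|_p\lesssim\begin{cases}\ell_j^2\,n^{-\Phi(t)},&p<\infty,\\ n^{-\Phi(t)}\log n,&p=\infty.\end{cases}$$

*Proof.* The dense point shows that $n^{-\Phi(t)}\ge2^{-j}\min(\sigma_j,b_j)$. For $j<j_s$ this minimum is $\sigma_j$, and the claim follows from (7).

Let $j\ge j_s$. Let $A_i$ be the $i$-th largest of the numbers $|h_{j\lambda}|$, and put $\delta_i=\min(1,i/N_j)$. Then $A_i\delta_i^{1/u}\lesssim|h_j|_u$ for every $u$. By (6), $A_i\lesssim H_j\log(2/\delta_i)$.

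Suppose $p<\infty$, and put $\delta_0=(b_j/H_j)^{2p}$. For each $i$ with $\delta_i>\delta_0$ and $A_i>0$, define $a,y$ by
$$n^{-a}=A_i/(C\ell_j),\qquad n^{-y}=\delta_i,$$
where $C$ is large. The preceding bounds and (7) give (P). By (8) and (9), for each even $u\le\bar p$,
$$n^{-a-y/u}\le\max\big\{b_j,\ 1_{u>\pi}b_j^{\pi/u}H_j^{1-\pi/u},\ \tau_{ju}\big\}.$$
This says precisely that $(\mathrm D_u)$, $(\mathrm S_u)$ or $(\mathrm N_u)$ holds. Hence $(t,a,y)\in\mathcal P$, and
$$A_i^p\lesssim(\ell_j2^jn^{-\Phi(t)})^p/\delta_i.$$
Since $N_j^{-1}\sum_{\delta_i>\delta_0}\delta_i^{-1}\lesssim1+\log(1/\delta_0)\lesssim\ell_j$, these coordinates obey the claimed bound.

The remaining coordinates form a fraction $O(\delta_0)$ of $\Lambda_j$. By Cauchy–Schwarz and (7), they contribute at most $C\delta_0^{1/2}|h_j|_{2p}^p\lesssim b_j^p$ to $|h_j|_p^p$. This also obeys the bound.

For $p=\infty$, use only $i=1$, with $n^{-a}=A_1/(C\log n)$. ∎

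**Proof of Theorem 1(a).** Combine Lemmas 3, 5 and 6, using $\Phi\ge\gamma(r,s)$. ∎

**Corollary 7.** Let $d\ge3$ and $p<\infty$. If every minimiser in $\mathcal P$ has $t=t_s$, then $|C_n|\lesssim\varepsilon_n(s)$ on $\Omega$ for $f\in\mathcal F(s)$.

*Proof.* Here $\gamma=\Phi(t_s)=(s+1)t_s$. For small $c\in(0,1]$, the inequality $\text{cost}\ge\gamma+c|t-t_s|$ holds at the finitely many vertices of the polyhedra forming $\mathcal P$. It is preserved by convex combinations. It is also preserved by adding recession directions, since these have nonnegative coordinates. It therefore holds on $\mathcal P$. Thus $n^{-\Phi(t)}\le\varepsilon_n(s)2^{-c|j-j_s|}$, and the bounds of Lemma 6 sum to $O(\varepsilon_n(s))$. ∎

## 5. Lower bounds

Choose $j_0$ so that the supports of the mother wavelets have side at most $2^{j_0}$. Given $(t,a,y)$ satisfying (P), put $j=j_0+\lceil t\log_2n\rceil$ and
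$$N=N_j,\quad\sigma=\sqrt{N/n},\quad A=n^{-a},\quad\delta=n^{-y},\quad b=n^{-st},\quad H=n^{-v_+}.$$
Then $A\le H\le\min(\sigma,1)$.

Partition the torus into $N'=2^{(j-j_0)d}\asymp N$ equal cubes. Each contains the support of one function $\varphi_{j\lambda}$, which we call $\varphi_i$. Set
$$f_\vartheta=1+\sum_{i\le N'}\vartheta_i\varphi_i.$$

### 5.1 Proof of Theorem 1(b)

Fix $\epsilon>0$. We first choose a point of cost at most $\gamma+\epsilon$ that is dense or of type $k$, and has $y<dt$.

For $d\le2$, take a dense point with small $t>0$. For $d\ge3$, take a minimiser as in §3.2. It has $t>0$ because $\gamma<1/2$. If it has $y=dt$, replace $(a,y)$ by $(a+\epsilon',y-\epsilon')$ for small $\epsilon'>0$. This preserves all its constraints.

Put $\zeta=n^{-\epsilon}$, and fix an integer $k_0$ with $4k_0\epsilon>dt$. There are three cases.

* **Dense:** set $k=k_0$ and $k'=0$.
* **Sparse** (type $k$ with $(\mathrm S_{2k+2})$): set $k'=k_0$.
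* **Noise** (type $k$ with $(\mathrm N_{2k+2})$): set $k'=0$.

Let $b'=\min(b,A)$. In every case, $(\mathrm D_{2k})$ and $\delta\le1$ give $\delta(A/b')^{2k}\le1$.

**Step 1: moment matching on three scales.** Take the following $k+k'+2$ nodes:
$$\text{low: }\frac{ib'}{4(k+1)}\ \ (0\le i\le k),\qquad\text{middle: }\frac A2,\qquad\text{high: }H\Big(1+\frac i{k'}\Big)\ \ (1\le i\le k').$$
For a node $x$, put $c_x=\prod_{x'\ne x}(x^2-x'^2)^{-1}$. The divided-difference identity gives $\sum_xc_xx^{2l}=0$ for $0\le l\le k+k'$. For low, middle and high nodes respectively,
$$|c_x|\asymp b'^{-2k}A^{-2}H^{-2k'},\qquad A^{-2k-2}H^{-2k'},\qquad H^{-2k-2-2k'}.$$
Let $\omega_x=c\,\delta\,c_x/c_{A/2}$. Then $\omega_{A/2}=c\delta$, and
$$|\omega_{\rm low}|\lesssim c\,\delta(A/b')^{2k},\qquad|\omega_{\rm high}|\lesssim c\,\delta(A/H)^{2k+2}.\tag{10}$$
Fix $c>0$ so small that $\sum|\omega_x|\le1/2$.

Let $\mu_1$ put mass $(\omega_x)_+/2$ at each of $\pm\zeta x$, and its remaining mass at 0. Define $\mu_0$ in the same way from $(\omega_x)_-$. Both are probability measures with mass at least $1/2$ at 0.

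Let $\nu_u$ be the $u$-th moment of $\mu_1-\mu_0$. It vanishes for odd $u$ and for $u\le2(k+k')$. For even $u\ge2$ it equals $\zeta^u\sum\omega_xx^u$.

**Step 2: the priors.** For $\iota=0,1$, let $\Pi_\iota$ be the law of $f_\vartheta$ when the $\vartheta_i$ are i.i.d. with law $\mu_\iota$. Since $|\vartheta_i|\le2\zeta$, we have $m\le f_\vartheta\le M$ for large $n$.

High nodes occur only in the sparse case. There $\pi<\infty$, and (10) with $(\mathrm S_{2k+2})$ gives $|\omega_{\rm high}|H^\pi\lesssim b^\pi$. So in all cases the $L^\pi$-norm of $\vartheta_i$ is $O(\zeta n^{-st})$ under $\mu_0$. Under $\mu_1$ it is $O(\zeta(b+A\delta^{1/\pi}))=O(\zeta n^{-rt})$, by (P). Markov's inequality, or the deterministic bound if $\pi=\infty$, gives
$$\Pi_0(\mathcal F(s))\to1,\qquad\Pi_1(\mathcal F(r))\to1.$$

Let $G_0=\mathcal F(s)\cap\operatorname{supp}\Pi_0$. Let $G_1$ consist of those elements of $\mathcal F(r)\cap\operatorname{supp}\Pi_1$ that have at least $c\delta N'/2$ coordinates of modulus $\zeta A/2$. Since $y<dt$, we have $\delta N'\to\infty$, so $\Pi_1(G_1)\to1$.

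Every atom of $\mu_0$ is at distance at least $\zeta A/4$ from $\pm\zeta A/2$. Lemma 3 therefore gives
$$W_p(f_0,f_1)\gtrsim2^{-j}\zeta A\delta^{1/p}\gtrsim n^{-\gamma-2\epsilon}\qquad(f_0\in G_0,\ f_1\in G_1).\tag{11}$$

**Step 3: the mixtures are indistinguishable.** Let $\bar P_\iota$ be the law of the sample under $\Pi_\iota$. Since $\int\varphi_i=0$, the cube labels of the observations have the same law for every $\vartheta$. Given the labels, the cubes are independent. If cube $i$ contains $n_i$ points, their density with respect to the uniform law is
$$L_\iota=\int\prod_{l\le n_i}\big(1+\vartheta\varphi_i(x_l)\big)\,\mu_\iota(d\vartheta)\ge\tfrac12.$$
On that cube, $\varphi_i$ has mean 0 and mean square $N'/N$. Expanding the product and using orthogonality,
$$\int(\sqrt{L_1}-\sqrt{L_0})^2\le2\int(L_1-L_0)^2=2\sum_{u\ge1}\binom{n_i}u(N'/N)^u\nu_u^2.$$
Squared Hellinger distance is subadditive over products, and $E\binom{n_i}u\le(n/N')^u/u!$. Hence
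$$\mathrm{Hel}^2(\bar P_0,\bar P_1)\le2N\sum_{u\ge1}\frac{\nu_u^2}{\sigma^{2u}u!}.\tag{12}$$

In the dense and sparse cases, $\nu_u=0$ for $u\le2k_0$, and $|\nu_u|\le(2\zeta\sigma)^u$ for all $u$. So (12) is $O(N\zeta^{4k_0})=o(1)$.

In the noise case, $\nu_u=0$ for $u<2k+2$. For the other $u$, (10) and $(\mathrm N_{2k+2})$ give, uniformly in $u$,
$$|\nu_u|\lesssim\zeta^u\delta A^u\le\zeta^u\delta A^{2k+2}\sigma^{u-2k-2}\lesssim\zeta^u\sigma^uN^{-1/2}.$$
So (12) is $O(\zeta^4)=o(1)$.

**Step 4: conclusion.** Suppose $R_n\le n^{-\gamma-3\epsilon}$ for infinitely many $n$. Along this subsequence, consider the event $\{C_n\cap G_1\ne\emptyset\}$.

By (1), its $\bar P_1$-probability is at least $1-\alpha-o(1)$. When $f\in G_0$, (11) shows that the event forces $f\notin C_n$ or $|C_n|>R_n$. So its $\bar P_0$-probability is at most $\alpha+\alpha'+o(1)$. Since $2\alpha+\alpha'<1$, this contradicts Step 3. As $\epsilon$ was arbitrary, (b) follows. ∎

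### 5.2 Proof of Theorem 1(c)

For the upper bound, take a point of the set $C_n$ built with $r=s$.

For the lower bound we use Assouad's argument in the following form. Let $f_\omega\in\mathcal F(s)$ be indexed by sign vectors. Suppose that flipping one sign changes $f_\omega$ by at most $2cn^{-1/2}$ in $L^2$. The one-observation $\chi^2$-divergence is then at most $4c^2/(mn)$. So for small $c$, neighbouring sample laws are within $1/2$ in total variation.

Let $\rho$ be a weighted Hamming distance whose weights sum to 1. For uniform $\omega$ and any estimator $\hat\omega$, we get $E\rho(\hat\omega,\omega)\ge1/4$. Hence $P(\rho\ge1/8)\ge1/8$. Choosing $f_{\hat\omega}$ nearest to a given density estimator shows that
$$r_n^*(s)\gtrsim\min\{W_p(f_\omega,f_{\omega'}):\rho(\omega,\omega')\ge1/8\}.\tag{13}$$

Now take a minimiser $(t,a,y)$ for $\gamma^*(s)$. Put $\vartheta_i=c\omega_iA$ on $\lceil n^{dt-y}\rceil\asymp\delta N$ cubes, and $\vartheta_i=0$ elsewhere. By (P), these densities lie in $\mathcal F(s)$ for small $c$. Since $A\le\sigma$, they satisfy the flipping condition. With equal weights, (13) and Lemma 3 give
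$$r_n^*(s)\gtrsim2^{-j}A\delta^{1/p}\asymp n^{-\gamma^*(s)}.$$

Finally, $\gamma(r,s)\le\gamma^*(s)$, because lowering $r$ enlarges $\mathcal P$. If equality holds, part (a) at level $\min(\alpha,\alpha')$, applied to both $r$ and $s$, gives a near-optimal set. Otherwise part (b) rules one out. ∎

## 6. Proof of Theorem 2

All upper bounds below hold on $\Omega$, in the notation of §4.1.

### Part (i)

Adaptation is possible because $\gamma=\gamma^*=1/2$. For $d=1$, (7) gives $|C_n|\lesssim\sum_j2^{-j}(1+j)\sigma_j\lesssim n^{-1/2}$. For $d=2$ and $p<\infty$, (F1), (F2) and (7) give
$$|C_n|^2\lesssim\sum_j4^{-j}H_j^2\lesssim\frac{\log n}n.$$

It remains to prove the matching estimation lower bound for $d=2$. The multiscale idea goes back to [AKT], and [LKP] use a related one for testing. Let
$$f_\omega=1+cn^{-1/2}\sum_{j\le j_s}\sum_\lambda\omega_{j\lambda}\psi_{j\lambda}.$$
Since $\sum_{j\le j_s}2^{j(s+1)}n^{-1/2}\lesssim1$, these densities lie in $\mathcal F(s)$ for small $c$.

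Let $\rho(\omega,\omega')$ be the fraction of differing signs at level $j$, averaged over $j\le j_s$. Put $G=\nabla\Delta^{-1}(f_\omega-f_{\omega'})$ and $\kappa=\sqrt{\log n/n}$. By (F2),
$$\|G\|_2\gtrsim\kappa\sqrt\rho,\qquad\|G\|_4\lesssim\kappa.$$

Integrating along the segments of an optimal coupling gives a vector measure of mass at most $W_1(f_\omega,f_{\omega'})$ whose divergence is $f_\omega-f_{\omega'}$. Mollifying it and applying (F3) gives $\|G\|_{1,\infty}\lesssim W_1(f_\omega,f_{\omega'})$. The interpolation inequality $\|G\|_2^3\lesssim\|G\|_{1,\infty}\|G\|_4^2$ now yields $W_p\ge W_1\gtrsim\kappa\rho^{3/2}$. Apply (13).

### Common estimates for $d\ge3$

In every case claimed to be exact, $\pi\ge p$ or $\pi(2r+d)>p(d-2)$. For part (iii) this is checked below. Lemma 4 and Corollary 7 then give diameter $O(\varepsilon_n(r))$ on $\mathcal F(r)$. In view of Theorem 1(c), it remains to prove diameter $O(\varepsilon_n(s))$ on $\mathcal F(s)$.

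For $p<\infty$, levels $j<j_s$ contribute $O(\sum_{j<j_s}2^{-j}\sigma_j)=O(\varepsilon_n(s))$. For $j\ge j_s$ we use
$$2^{-j}\sigma_j=\varepsilon_n(s)\,2^{(j-j_s)(d-2)/2},\qquad\beta_j:=b_j/\sigma_j=2^{-(j-j_s)(2s+d)/2}.$$
For such $j$ and even $u\le U$, (8) gives
$$|h_j/\sigma_j|_u^u\lesssim\ell_j^u\beta_j^{\min(u,\pi)}+w_j^uN_j^{-1/2}.\tag{14}$$

### Part (ii)

Here $t_*=2/(4r+d)$ and $\gamma^*(s)=(s+1)t_s$. Condition (2) is equivalent to $(r+1)t_*\ge(s+1)t_s$.

*Sufficiency.* By (7), levels $j>j_*$ contribute $O(n^{-(r+1)t_*})$. For $j_s\le j\le j_*$, (14) with $u=2$ gives
$$2^{-j}|h_j|_p\lesssim\ell_j\,\varepsilon_n(s)\,2^{(j-j_s)[2(d-2)-\min(\pi,2)(2s+d)]/4}+w_jn^{-1/2}2^{j(d/4-1)}.$$
The first terms sum to $O(\varepsilon_n(s))$ if $\pi(2s+d)>2(d-2)$, and to $O(\varepsilon_n(s)\log^2n)$ at equality.

If $d>4$, the second terms equal $w_jn^{-(r+1)t_*}2^{-(j_*-j)(d/4-1)}$ and sum to $O(n^{-(r+1)t_*})$. If $d\le4$, they sum to $O(n^{-1/2}\log^2n)=o(\varepsilon_n(s))$.

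*Necessity.* The point $(t_*,rt_*,0)$ satisfies (P) and $(\mathrm N_2)$, and has cost $(r+1)t_*$. So (2) is necessary.

Suppose $\pi(2s+d)<2(d-2)$, which forces $\pi<2$. For $t$ slightly larger than $t_s$, take $y=0$ and
$$a=\tfrac\pi2st+\big(1-\tfrac\pi2\big)v.$$
Then $a\ge v>0$ and $(\mathrm S_2)$ holds. Also $a\ge rt$ by continuity, because $a=st_s>rt_s$ at $t_s$. The cost equals $\gamma^*(s)$ at $t_s$ and has slope $1-d/2+\pi(2s+d)/4<0$. So $\gamma(r,s)<\gamma^*(s)$.

### Part (iii)

Here $t_*=1/(2r+d-d/\pi)\le1/d$. The point $(t_*,v(t_*),dt_*/2)$ satisfies (P) and $(\mathrm N_2)$. Its cost is
$$\gamma_\circ=\tfrac12-\tfrac12t_*(d-2-d/p),$$
and (4) is equivalent to $\gamma_\circ\ge(s+1)t_s$.

*Necessity.* If $\gamma^*(s)=(s+1)t_s$, the preceding point shows that (4) is necessary.

Otherwise $\pi(2r+d)<\pi(2s+d)<p(d-2)$. The minimiser for $\gamma^*(r)$ found in Lemma 4 then has $y=\min(\pi r,d)\,t\ge dt/2$, so it satisfies $(\mathrm N_2)$. Thus $\gamma(r,s)\le\gamma^*(r)$. Since $p(d-2)>2d$ here, (3) gives $\gamma^*(r)<\gamma^*(s)$. So adaptation is impossible.

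*Sufficiency.* First, (4) implies $\pi(2r+d)>p(d-2)$. This is immediate if $d-2\le d/p$. Otherwise (4) holds strictly with $r$ in place of $s$, and that inequality rearranges to the claim.

In particular, (5) holds. Put $u_0=2\lfloor\pi/2\rfloor$. The hypothesis $u_0(2s+d)>p(d-2)$ is now automatic when $\pi$ is even.

For $j_s\le j\le j_*$, use $|x|^p\le x^{u_0}+x^U$ in (14):
$$2^{-j}|h_j|_p\lesssim\ell_j^U\varepsilon_n(s)\,2^{(j-j_s)[p(d-2)-u_0(2s+d)]/(2p)}+w_j^Un^{-1/2}2^{j(d-2-d/p)/2}.$$
The first terms sum to $O(\varepsilon_n(s))$. The second terms sum to $O(n^{-\gamma_\circ})$ if $d-2-d/p>0$, and to $O(n^{-1/2}\log^{U+1}n)$ otherwise.

For $j>j_*$, put $\eta=2^{-j_*d/2}$. By (7),
$$|h_j/\sigma_j|_\pi^\pi\lesssim(2^{-jr}/\sigma_j)^\pi=\eta\,2^{-(j-j_*)\pi(2r+d)/2}.$$
The same identity gives $\beta_j^\pi\le2^{-j\pi(s-r)}\eta$. Since $s>r$ and $\ell_j\le1+j$, (14) yields $|h_j/\sigma_j|_U^U\lesssim w_j^U\eta$.

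Interpolate these two bounds by Hölder's inequality. The first has weight $(U-p)/(U-\pi)\ge1-p/U$. We obtain
$$2^{-j}|h_j|_p\lesssim w_j^Un^{-\gamma_\circ}\,2^{(j-j_*)[p(d-2)-(1-p/U)\pi(2r+d)]/(2p)}.$$
By (5), these terms sum to $O(n^{-\gamma_\circ})$. Finally, $n^{-\gamma_\circ}\le\varepsilon_n(s)$ by (4).

### Part (iv)

Every point of $\mathcal P$ satisfies $(\mathrm D_2)$ or $(\mathrm N_2)$. In the first case it satisfies (P) with $s$ in place of $r$, so it costs at least $\gamma^*(s)$. In the second case it costs at least
$$t+(1-2/p)v_++(2/p)\max\{rt,\ 1/2-dt/4\}.$$
This piecewise linear function attains its minimum at $0$, $1/d$ or $t_*=2/(4r+d)$. Its values there are $1/2$, $1/d+1/(2p)$ and $t_*(1+2r/p)$.

The first value exceeds $\gamma^*(s)$. The other two are the costs of the type 0 points $(1/d,0,1/2)$ and $(t_*,0,2rt_*)$. Thus $\gamma(r,s)$ is the minimum of those two values and $\gamma^*(s)$.

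### Part (v)

Here $\gamma^*(s)=(s+1)t_s$, and $(\mathrm S_u)$ never holds. A point of $\mathcal P$ satisfying $(\mathrm D_{\bar p})$ or $a\ge st$ costs at least $\gamma^*(s)$, with equality only if $t=t_s$.

Every other point lies, for some $0\le k<p/2$, in the polyhedron
$$Q_k=\{(\mathrm D_{2k}),\ (\mathrm N_{2k+2}),\ a\ge v,\ a\ge rt,\ a\le st\}\subset[0,\infty)^3.$$
The minimisers of the cost on $Q_k$ are convex combinations of minimising vertices. A vertex has at least three tight constraints, so one of the following holds.

* $a=st$. The cost is at least $\gamma^*(s)$, with equality only if $t=t_s$.
* $a=v$. Then $y\ge dt/2$ and $t\le t_r$. The cost is at least $t+v+dt/(2p)\ge\min(1/2,\Gamma_\infty)$.
* $a=rt$, and both $(\mathrm D_{2k})$ and $(\mathrm N_{2k+2})$ are tight. Then
$$t=\frac{k+1}{k(2s+d)+2r+d/2},\qquad y=2k(s-r)t.$$
The cost is $\Gamma_k$, and the constraint $a\ge v$ is equivalent to $4k(s-r)\le d$.

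Conversely, the points in the last case belong to $\mathcal P$ when $4k(s-r)\le d$. So does $(t_r,rt_r,dt_r/2)$, which has cost $\Gamma_\infty$. Hence $\gamma(r,s)=\min(\gamma^*(s),\Gamma)$.

If $\Gamma>\gamma^*(s)$, every minimiser has $t=t_s$, and Corollary 7 gives exactness.

### Part (vi)

By §3.2, every point satisfying (P) can be moved into $\mathcal P$ without changing its cost. So $\gamma(r,s)=\gamma^*(r)$. By (3), $\gamma^*$ equals $1/d$ on $[0,d/\pi]$ and is strictly increasing afterwards. ∎
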